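\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Membership in the reciprocal complement\\ of a polynomial ring is undecidable}
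\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The reciprocal complement $R(D)$ of an integral domain $D$ consists of the finite sums of reciprocals of nonzero elements of $D$. We prove that, for every field $K$ and every $n\geq 16$, no algorithm decides whether a given rational function belongs to $R(K[X_1,\ldots,X_n])$. More precisely, every recursively enumerable set is the set of exponents $j$ for which a suitable fraction $f/(g+X_1^jh)$ lies in this ring. The problem remains undecidable for elements of the integral closure, and the number of reciprocals needed to represent an element has no computable bound.
\end{abstract}

\section{Introduction}

Let $D$ be an integral domain. The finite sums of reciprocals of nonzero elements of $D$ form a subring $R(D)$ of the quotient field $\cQ(D)$, known as the \emph{reciprocal complement} of $D$. The existence of Egyptian fraction expansions says that $R(\Z)=\Q$. Guerrieri, Loper and Oman \cite{GLO} began the study of the domains which behave like $\Z$ in this respect, and Epstein \cite{Eps} introduced $R(D)$ in order to understand the others. The basic example of the second kind is a polynomial ring over a field $K$. In one variable the situation is simple: $f/g$ lies in $R(K[X])$ exactly when $\deg f\leq \deg g$ \cite{Eps}.

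Much is now known about the ideal theory of these rings. Epstein, Guerrieri and Loper \cite{EGL} proved that $R(D)$ is always local, that $R(K[X_1,\ldots,X_n])$ has dimension $n$, and that for $n\geq2$ it is neither Noetherian nor integrally closed. Guerrieri \cite{Gue} studied the prime ideals, localizations and quotients of $R(D)$ in general, and Spirito \cite{Sp1,Sp2} considered coordinate rings of curves and surfaces. We refer to \cite{EG1} for a survey.

It has proved harder to say which fractions belong to $R(D)$. Explicit answers for certain semigroup algebras and $D+\mathfrak m$ constructions are given in \cite{Gue}. Elliott and Epstein \cite{EE} characterized membership through their theory of factroids. One form of their criterion is that $f/g\in R(D)$ if and only if $cf$ is a sum of divisors of $cg$ for some nonzero $c\in D$, but it gives no bound on $c$. Very recently, Epstein and Guerrieri \cite{EG2} determined when $f/g\in R(K[X,Y])$ for $K$ infinite and $g$ homogeneous. They point out that no terminating algorithm is known for general $f$ and $g$. For an arbitrary number of variables, the question is the following.

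\begin{problem}\label{problem}
Is there an algorithm which, given $f,g\in K[X_1,\ldots,X_n]$, decides whether $f/g$ is a sum of reciprocals of polynomials?
\end{problem}

In this article we show that the answer is negative for every field $K$ as soon as $n\geq16$, even if $f$ and $g$ have coefficients in the prime field. Our main result, Theorem \ref{main}, attaches to every recursively enumerable set $S\subseteq\N$ three polynomials $f,g,h$ such that
$$ \frac{f}{g+X_1^jh}\in R(K[X_1,\ldots,X_n]) \quad\Longleftrightarrow\quad j\in S. $$
In characteristic zero, $15$ variables suffice and the fractions can be taken of bounded degree. All these fractions have their square in the reciprocal complement, so they belong to all its valuation overrings. We do not settle Problem \ref{problem} for fewer variables; in particular, the case $n=2$ considered in \cite{EG2} remains open.

In Section 2 we study a restricted problem, in which the denominators must belong to a given finite dimensional vector space of rational functions. Proposition \ref{merge} shows that several such spaces can be replaced by a single one, at the cost of two new variables.

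In Section 3 we transfer the restricted problem to the reciprocal complement of a polynomial ring, where all denominators are allowed (Theorem \ref{transfer}). The number of variables required does not depend on the dimension of the vector space. For this we use a three-generated ideal of the kind known from the work of Burch, Kohn and McCullough on projective dimension \cite{Bu,Ko,McC}.

In Section 4 we express the steps of a machine as partial fraction identities (Theorem \ref{machine}). When the machine does not accept its input, a weighted sum of residues shows that no decomposition exists. This is in the spirit of the discrete residues of Chen and Singer \cite{CS}. The coding of a tape by affine maps resembles the modular machines of \cite{AC}, and the use of determinism to handle reversible relations goes back to Post \cite{Po}.

Finally, in Section 5 we prove the main theorem. We deduce that the dimension of the regular factroid generated by a polynomial is not computable, and that the length of a shortest decomposition into reciprocals has no computable bound.

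\section{Reciprocals of elements of a vector space}

Throughout the article $K_0$ denotes a prime field. The symbol $T$ denotes an indeterminate; if $K_0=\Q$, we also allow the choice $T=3$, and we treat both choices at once. We set $k_0=K_0(T)$ and let $\cO$ be the subring of $k_0$ generated by $T$. Thus $\cO$ is $\mathbb F_p[T]$, $\Z[T]$ or $\Z$, the element $T$ is prime in $\cO$, and $k_0=\cQ(\cO)$ is infinite.

Let $\bs=(s_1,\ldots,s_m)$ be a list of indeterminates.

\begin{definition}\label{family}
An \emph{elementary family} in $k_0(\bs)$ is a set of the form
$$ \left\{ \frac{\gamma}{(\alpha_1-p_1)\cdots(\alpha_\nu-p_\nu)} \; : \; (p_1,\ldots,p_\nu)\in Z \right\}, $$
where $\gamma\in k_0(\bs)$ is nonzero, $\alpha_1,\ldots,\alpha_\nu\in k_0(\bs)\setminus k_0$, and $Z$ is a nonempty subset of $\cO^\nu$. A \emph{system} is a nonempty finite union of elementary families.
\end{definition}

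Let $\cE$ be a system and let $k\supseteq k_0$ be a field. We use the following notation:
\begin{itemize}
\item $\langle\cE\rangle$ is the additive group generated by $\cE$;
\item $U_k(\cE)$ is the $k$-subspace of $k(\bs)$ spanned by the elements $1/\varphi$ with $\varphi\in\cE$;
\item $\Sigma_k(\cE)$ is the set of finite sums of reciprocals of nonzero elements of $U_k(\cE)$.
\end{itemize}
The space $U_k(\cE)$ is finite dimensional, and $\Sigma_k(\cE)$ is a $k$-vector space containing $\langle\cE\rangle$.

In general $\Sigma_k(\cE_1\cup\cE_2)$ is much larger than $\Sigma_k(\cE_1)+\Sigma_k(\cE_2)$. For instance, if $\cE_1=\{1/s_1\}$ and $\cE_2=\{1/(s_1-1)\}$, it contains $1/(s_1-p)$ for every $p\in k$. The next result combines several families without this effect.

\begin{prop}\label{merge}
Let $\cE_1,\ldots,\cE_b$ be elementary families in $k_0(\bs)$, and let $\xi,\eta$ be new indeterminates. There exists a system $\cE$ in $k_0(\bs,\xi,\eta)$ such that the following assertions hold for every $f\in k_0(\bs)$ and every field $k\supseteq k_0$:
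\begin{enumerate}
\item[(1)] If $f\in\sum_i\langle\cE_i\rangle$, then $f/\eta\in\langle\cE\rangle$.
\item[(2)] If $f/\eta\in\Sigma_k(\cE)$, then $f\in\sum_i\Sigma_k(\cE_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose linearly independent monic polynomials $r_1,\ldots,r_b\in k_0[\xi]$ of degree $b$ whose product has $b^2$ distinct roots in $k_0$. This is possible because both requirements are nonempty open conditions on the roots and $k_0$ is infinite. Set
$$ \cE=\bigcup_{i=1}^b\left( \frac{1}{\eta-r_i}\,\cE_i \;\cup\; \frac{r_i}{\eta(r_i-\eta)}\,\cE_i \right). $$
The two multipliers of $\cE_i$ add up to $1/\eta$, which proves (1).

To prove (2), set $F=k(\bs)$. Let $V$ and $V'$ be the $F$-subspaces of $F(\xi)$ with bases $r_1,\ldots,r_b$ and $1/r_1,\ldots,1/r_b$, respectively. We need the following observation.
\begin{enumerate}
\item[$(*)$] If $A\in V'$ and $C\in V$ are nonzero and $AC\in F[\xi]$, then $A\in Fr_i^{-1}$ and $C\in Fr_i$ for some $i$.
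\end{enumerate}
Indeed, if $1/r_i$ occurs in $A$, then $C$ vanishes at all the roots of $r_i$, and so $C\in Fr_i$. This can happen for only one index $i$.

Let $\Omega=\{0\}\cup\{1/A : 0\neq A\in V'\}$, and note that $Fr_i\subseteq\Omega$ for every $i$. For $g\in F(\xi)(\eta)$, let $\psi(g)\in F(\xi)$ be the sum of the residues of $g\,d\eta$ at the points of $\Omega$. The map $\psi$ is additive and $\psi(f/\eta)=f$. Hence it suffices to show that $\psi(1/h)\in\sum_i\Sigma_k(\cE_i)$ for every nonzero $h\in U_k(\cE)$. Write
$$ h=\sum_{i=1}^b\left(c_i(\eta-r_i)+d_i\,\frac{\eta(r_i-\eta)}{r_i}\right)=-A\eta^2+B\eta-C, $$
where $c_i,d_i\in U_k(\cE_i)$ and
$$ A=\sum_i \frac{d_i}{r_i}\in V',\qquad B=\sum_i(c_i+d_i)\in F,\qquad C=\sum_i c_ir_i\in V. $$
We may assume that $h$ has a root $\zeta\in\Omega$, since otherwise $\psi(1/h)=0$.

Suppose that $A=0$. Then all the $d_i$ vanish, so $C\neq0$. From $B\zeta=C$ we get $\zeta\neq 0$, and $(*)$ applies to $1/\zeta$ and $C$. Therefore $h=c_i(\eta-r_i)$ for some $i$, and $\psi(1/h)=1/c_i\in\Sigma_k(\cE_i)$.

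Suppose that $A\neq0$. We show that both roots of $h$ lie in $\Omega$. This gives $\psi(1/h)=0$, because the residues of the reciprocal of a quadratic polynomial add up to zero. If $C=0$, the roots are $0$ and $B/A$, and we are done. If $C\neq0$, the equality $AC=A\zeta(B-A\zeta)$ shows that every pole of $AC$, as a function of $\xi$, has even order. Its finite poles are at most simple, so $AC\in F[\xi]$. By $(*)$ we get $h=(\eta-r_i)(c_i-d_i\eta/r_i)$ for some $i$, and both roots lie in $Fr_i$.
\end{proof}

\section{Passing to polynomial rings}

In this section we show that the problem attached to a system can be read inside the reciprocal complement of a polynomial ring. We start with two lemmas.

Let $A$ be an integral domain. We say that a subset of $\cQ(A)$ is \emph{bounded} if it is contained in $qR(A)$ for some nonzero $q\in A$. Since $qR(A)\subseteq qq'R(A)$ for all nonzero $q,q'\in A$, finite sets are bounded, and so are finite unions, sums and products of bounded sets.

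\begin{lemma}\label{bounded}
Let $\cE$ be a system in $k_0(\bs)$, and let $A\supseteq K_0[T]$ be a domain with $k_0(\bs)\subseteq\cQ(A)$. Then $\cE$ is bounded. Moreover, $U_{k_0}(\cE)$ has a basis $w_0,\ldots,w_N$ such that, writing
$$ \frac1\varphi=\sum_{j=0}^N c_j(\varphi)w_j \qquad (\varphi\in\cE), $$
all the $c_j(\varphi)$ lie in $K_0[T]$ and the elements $c_j(\varphi)\varphi$ form a bounded set.
\end{lemma}

\begin{proof}
Let $\varphi$ range over one of the elementary families of $\cE$, with the notation of Definition \ref{family}. For $I\subseteq\{1,\ldots,\nu\}$ set $p_I=\prod_{i\in I}p_i$. Writing $\alpha_i=\alpha_i'/\alpha_i''$ with $\alpha_i',\alpha_i''\in A$, we have
$$ \frac{1}{\alpha_i-p_i}=\frac{\alpha_i''}{\alpha_i'-p_i\alpha_i''}\in\alpha_i''R(A),\qquad \frac{p_i}{\alpha_i-p_i}=\frac{\alpha_i'}{\alpha_i'-p_i\alpha_i''}-1\in\alpha_i'R(A). $$
Hence the elements $p_I\varphi$ form a bounded set. Taking $I=\emptyset$ gives the first assertion.

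Expanding the product, we get $1/\varphi=\sum_Ip_I\gamma_I$, where the $\gamma_I\in k_0(\bs)$ depend only on the family. Choose any basis of $U_{k_0}(\cE)$ and extend its coordinate functions to $k_0$-linear forms on $k_0(\bs)$. Applying these forms, we find $c_j(\varphi)=\sum_Ic_{jI}p_I$, where the $c_{jI}\in k_0$ again depend only on the family. Only finitely many scalars $c_{jI}$ occur. After dividing the basis by a common denominator of these scalars, they all lie in $K_0[T]$, and the lemma follows.
\end{proof}

\begin{lemma}\label{three}
Let $C$ be a ring and let $v_0,\ldots,v_N\in C$. In $C[y_1,y_2]$ set
$$ a_0=(y_1y_2)^N,\quad a_1=y_1^{N+1},\quad a_2=y_2^{N+1},\quad a_3=\sum_{j=0}^Nv_jy_1^jy_2^{N-j}. $$
An element $c\in C$ satisfies $ca_0\in(a_1,a_2,a_3)$ if and only if $c\in(v_0,\ldots,v_N)C$.
\end{lemma}

\begin{proof}
Modulo $(a_1,a_2)$ we have $y_1^{N-j}y_2^ja_3\equiv v_ja_0$. Conversely, the coefficient of $(y_1y_2)^N$ in any element of $(a_1,a_2,a_3)$ lies in $(v_0,\ldots,v_N)C$.
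\end{proof}

Consider now the $m+8$ indeterminates
$$ \bx=(x_0,\ldots,x_m),\qquad \by=(y_1,y_2),\qquad Y_0,Y_1,Y_2,Y_3,\qquad z, $$
and identify $s_i$ with $x_i/x_0$. For a field $K\supseteq K_0$ set
$$ D_K=K[T,\bx,\by,Y_0,Y_1,Y_2,Y_3,z]. $$
This is a polynomial ring over $K$ in $m+9$ variables, or in $m+8$ variables if $T=3$.

\begin{thm}\label{transfer}
Let $\cE$ and $\cF$ be systems in $k_0(\bs)$. There exists a nonzero $\Theta\in\cQ(D_{K_0})$ with the following properties:
\begin{enumerate}
\item[(1)] $\Theta f\in R(D_{K_0})$ for every $f\in\langle\cE\rangle$.
\item[(2)] $(\Theta f)^2\in R(D_{K_0})$ for every $f\in\cF$.
\item[(3)] Let $f\in k_0(\bs)$ and let $K\supseteq K_0$ be a field. If $\Theta f$ is a sum of $\ell$ reciprocals of elements of $D_K$, then, for some field $k\supseteq k_0$, the function $f$ is a sum of at most $\ell$ reciprocals of elements of $U_k(\cE)$.
\end{enumerate}
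\end{thm}

\begin{proof}
Set $A=K_0[T,\bx,\by]$ and $R=R(D_{K_0})$, and let $w_0,\ldots,w_N$ be the basis given by Lemma \ref{bounded} for $\cE$. Choose a nonzero $\omega\in K_0[T][\bx]$, homogeneous of some degree $e$ in $\bx$, such that all the elements $v_j=\omega w_j$ lie in $K_0[T][\bx]$. They are homogeneous of degree $e$ as well. Define $a_0,\ldots,a_3\in A$ as in Lemma \ref{three}, and write
$$ a_0v_j=b_{j1}a_1+b_{j2}a_2+b_{j3}a_3 \qquad (b_{ji}\in A). $$
By Lemma \ref{bounded} there is a nonzero $q\in A$ such that
\begin{equation}\label{choiceq}
\frac{b_{ji}c_j(\varphi)\varphi}{\omega}\in qR(A) \quad\text{and}\quad \frac{a_1f}{\omega}\in qR(A)
\end{equation}
for all $i,j$, all $\varphi\in\cE$ and all $f\in\cF$. We define the polynomials
$$ g_i=a_1Y_i-a_iY_1\quad(i=0,2,3),\qquad u=a_1(qg_2g_3)^2, $$
$$ z'=uy_1-z,\qquad t=zz'-g_0^2y_1, $$
and we set
$$ \Theta=\frac{a_1}{\omega g_0t}. $$
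The reason for the choice of $t$ is the identity
\begin{equation}\label{four}
\frac{u}{tg_0^2}=\left(\frac1z+\frac1{z'}\right)\left(\frac1t+\frac1{g_0^2y_1}\right)\in R.
\end{equation}

Let us prove (1). Given $\varphi\in\cE$, consider the polynomials
$$ v=\frac{\omega}{\varphi}=\sum_jc_j(\varphi)v_j,\qquad b_i=\sum_jc_j(\varphi)b_{ji},\qquad h=vY_0-\sum_{i=1}^3b_iY_i. $$
Since $v\neq0$, also $h\neq0$. From $a_0v=\sum_ib_ia_i$ we obtain
$$ a_1h=vg_0-b_2g_2-b_3g_3=vg_0(1-\varepsilon),\qquad\text{where}\quad \varepsilon=\frac{b_2g_2+b_3g_3}{vg_0}. $$
By (\ref{choiceq}) we have $b_i/v\in qR$, and therefore $\varepsilon\in(qg_2g_3/g_0)R$. Set $\mu=t\Theta\varphi=a_1/(vg_0)$. Then $\mu=(1-\varepsilon)/h$, and multiplying by $1+\varepsilon$ gives
$$ \Theta\varphi=\frac{\mu}{t}=\frac1{th}-\frac1h\cdot\frac{\varepsilon^2}{t}-\frac{\varepsilon\mu}{t}. $$
Both $(qg_2g_3)^2$ and $a_1qg_2g_3$ divide $u$. Hence $\varepsilon^2/t$ and $\varepsilon\mu/t$ belong to $\frac{u}{tg_0^2}R$, which is contained in $R$ by (\ref{four}). This proves (1).

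If $f\in\cF$, then $\Theta f\in\frac{q}{g_0t}R$ by (\ref{choiceq}). Thus $(\Theta f)^2\in\frac{u}{tg_0^2}R\subseteq R$, which proves (2).

To prove (3), we construct a degree function and determine the polynomials of small degree. Set $\kappa=Y_1/a_1$, $\lambda=g_0/a_1$, and $\rho_i=g_i/a_1$ for $i=2,3$, so that
$$ Y_0=a_0\kappa+\lambda,\qquad Y_1=a_1\kappa,\qquad Y_2=a_2\kappa+\rho_2,\qquad Y_3=a_3\kappa+\rho_3. $$
Let $k=K(T,\rho_2,\rho_3,t)$ and $L=k(\bx,\by,\kappa,\lambda)$. We have $u=a_1^5q^2\rho_2^2\rho_3^2\in k[\bx,\by]$ and
\begin{equation}\label{quadratic}
z(uy_1-z)=a_1^2y_1\lambda^2+t.
\end{equation}
Thus $\cQ(D_K)=L(z)$ is algebraic over $L$. Counting transcendence degrees over $K(T)$, we see that $\bx,\by,\kappa,\lambda$ are algebraically independent over $k$. The ring
$$ B=k[\bx,\by][a_0\kappa+\lambda,\;a_1\kappa,\;a_2\kappa,\;a_3\kappa] $$
contains $t$ and all the variables of $D_K$ other than $z$. Since $z$ is a root of a monic quadratic polynomial over $B$, we have $D_K\subseteq B+Bz$.

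Let $\delta$ be the weighted degree on $k[\bx,\by,\kappa,\lambda]$ given by
$$ \delta(x_i)=1,\qquad\delta(y_i)=2e+1,\qquad\delta(\lambda)=\theta,\qquad\delta(\kappa)=2\theta, $$
where $\theta$ is an irrational number larger than the integer $\delta(uy_1)$. We put $\delta(0)=-\infty$ and $d=\theta+e$. Since $\theta>e$, we have $d<2\theta$. The function $-\delta$ defines a real valuation of $L$. We extend it to $L(z)$ in any way, and keep the notation $\delta$.

The right side of (\ref{quadratic}) has degree larger than $2\delta(uy_1)$. This forces $\delta(z)>\delta(uy_1)$, and then
$$ \delta(z)=\tfrac12\,\delta(a_1^2y_1\lambda^2)=d+\delta(a_1)+\tfrac12. $$
This number exceeds $d$ and is not in the value group $\Z+\Z\theta$ of $L$. Since $\delta$ is nonnegative on $B\setminus\{0\}$, it follows that $\delta(b+b'z)\geq\delta(b'z)>d$ whenever $b,b'\in B$ and $b'\neq0$.

We claim that every $h\in B+Bz$ with $\delta(h)\leq d$ has the form
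\begin{equation}\label{small}
h=b+\omega\lambda w,\qquad b\in k[\bx,\by],\quad \delta(b)<d,\quad w\in U_k(\cE).
\end{equation}
We already know that $h\in B$. No monomial of $h$ is divisible by $\kappa$ or by $\lambda^2$, so $h=b+c\lambda$ with $b,c\in k[\bx,\by]$. We have $\delta(b)<d$ because $d$ is irrational. Also $\delta(c)\leq e$, so $c$ is a polynomial in $\bx$ alone, of degree at most $e$. By the definition of $B$, the part of $h$ of degree one in $\kappa,\lambda$ can be written as
$$ c_0\lambda+(c_0a_0+c_1a_1+c_2a_2+c_3a_3)\kappa\qquad(c_i\in k[\bx,\by]). $$
Hence $c=c_0$ and $ca_0\in(a_1,a_2,a_3)$. By Lemma \ref{three}, $c\in(v_0,\ldots,v_N)k[\bx]$. As the $v_j$ are homogeneous of degree $e$, the polynomial $c$ is a $k$-linear combination of them. This proves the claim.

Suppose now that $\Theta f$ is a sum of $\ell$ reciprocals of elements of $D_K$. Multiplying by $t\in k$, we obtain
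$$ \frac{f}{\omega\lambda}=\sum_{i=1}^{\ell}\frac1{h_i}\qquad(h_i\in B+Bz). $$
Let $\alpha\in k(\bx,\by)$ be the sum of the terms for which $h_i\in k[\bx,\by]$. Let $I$ be the set of the remaining indices for which $\delta(h_i)\leq d$. For $i\in I$, write $h_i=b_i'+\omega\lambda w_i'$ as in (\ref{small}), with $w_i'\neq0$. Nonzero elements of $k(\bs)$ have degree zero, and $\delta(\omega\lambda)=d$. Therefore $1/h_i-1/(\omega\lambda w_i')$ has degree less than $-d$. The terms with $\delta(h_i)>d$ also have degree less than $-d$. We conclude that
$$ \delta\left(\frac{1}{\omega\lambda}\Big(f-\sum_{i\in I}\frac1{w_i'}\Big)-\alpha\right)<-d. $$
If $f\neq\sum_{i\in I}1/w_i'$, the first summand has degree exactly $-d$, which forces $\delta(\alpha)=-d$. This is impossible, since nonzero elements of $k(\bx,\by)$ have integer degree. Hence $f=\sum_{i\in I}1/w_i'$.
\end{proof}

\section{Residues and two-stack machines}

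In this section we construct elementary families in five variables which simulate a given machine. We first collect the facts we need on residues in the plane. These are the residues along flags of \cite{Pa}; since our curves are lines, they have an elementary definition.

Let $k\supseteq k_0$ be a field, let $E\supseteq k$ be a second field, and let $f\in E(s,s')$. Given a point $P\in k^2$ and a line $H\subseteq k^2$ through $P$, choose affine coordinates $\alpha,\beta\in k[s,s']$ which vanish at $P$, have Jacobian determinant $1$, and satisfy $H=\{\beta=0\}$. We denote by $\res_{P,H}(f)\in E$ the coefficient of $\alpha^{-1}\beta^{-1}$ in the expansion of $f$ in $E((\alpha))((\beta))$.

This coefficient does not depend on the coordinates. Indeed, for another choice $\alpha_1,\beta_1$ we have $\alpha=c\alpha_1+c'\beta_1$ and $\beta=c^{-1}\beta_1$, and the coefficient of $\alpha_1^{-1}$ in $(c\alpha_1+c'\beta_1)^a$ is $c^{-1}$ for $a=-1$ and zero for all other integers $a$. For a fixed $f$, only finitely many of these residues are nonzero: $f$ must have a pole along $H$, and the coefficient of $\beta^{-1}$ must have a pole at $P$.

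We call a line \emph{admissible} if it has an equation $s'=\mu s+c$ with slope $\mu\in T\cO_{(T)}$. We set
$$ \Res_P(f)=\sum_H\res_{P,H}(f), $$
where $H$ ranges over the admissible lines through $P$.

By a \emph{reflection} we mean one of the three involutions $(s,s')\mapsto(\tilde s,s')$ with
$$ \tilde s\in\{\,T-s,\quad Ts'-s,\quad T+Ts'-s\,\}, $$
or one of the three obtained by exchanging the roles of $s$ and $s'$. Let $\cP$ be the set of points of $\cO^2$ each of whose coordinates is congruent to $1$ or $-1$ modulo $T$. For $P=(p,p')\in\cP$, let $\chi(P)\in\{1,-1\}\subseteq k_0$ be congruent to $pp'$ modulo $T$. This is well defined, since $1\equiv-1$ only in characteristic two. Set $\chi(P)=0$ for $P\in k^2\setminus\cP$. Every reflection $\sigma$ satisfies $\chi(\sigma P)=-\chi(P)$.

\begin{lemma}\label{orbit}
Any two points of $(1+T\cO)^2$ are joined by a finite sequence of reflections.
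\end{lemma}

\begin{proof}
Products of two reflections give the maps $s\mapsto s+T$ and $s\mapsto s+Ts'$, and likewise $s'\mapsto s'+T$ and $s'\mapsto s'+Ts$. Consider the additive group of the vectors of those translations which are products of reflections. It contains $(T,0)$ and $(0,T)$. Conjugating by the two linear maps above, we see that together with $(a,b)$ it contains $(Tb,0)$ and $(0,Ta)$. Hence it contains $T\cO\times T\cO$.
\end{proof}

We now work with two planes, with coordinates $(s_1,s_2)$ and $(s_3,s_4)$. For a point $\bp=(P,Q)=(p_1,\ldots,p_4)\in k^4$ we set
$$ [\bp]=[P,Q]=\prod_{l=1}^4\frac1{s_l-p_l},\qquad\chi(\bp)=\chi(P)\chi(Q),\qquad\Res_{\bp}=\Res_P\circ\Res_Q. $$
Here $\Res_Q$ is taken in the second plane over $E=k(s_1,s_2)$, and $\Res_P$ in the first plane over $E=k$. For $f\in k(s_1,\ldots,s_4)$, only finitely many of the scalars $\Res_{\bp}(f)$ are nonzero.

A reflection $\sigma$ of either plane replaces one variable $s_i$ by $\tilde s_i$. We write $s_{i'}$ for the other variable of that plane, and we call $\sigma$ \emph{oblique} if $\tilde s_i$ involves $s_{i'}$. A polynomial is \emph{multi-affine} in given coordinates if it has degree at most one in each of them.

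\begin{lemma}\label{residues}
Let $\bp\in k^4$, let $\sigma$ be a reflection of one of the two planes, and let $h\in k[s_1,\ldots,s_4]$ be nonzero. The following assertions hold:
\begin{enumerate}
\item[(1)] $\Res_{\bp}(f\circ\sigma)=-\Res_{\sigma\bp}(f)$ for every $f\in k(s_1,\ldots,s_4)$.
\item[(2)] $\Res_{\bp}([\bp])=1$. If $h$ is multi-affine in $s_1,\ldots,s_4$ and $\Res_{\bp}(1/h)\neq0$, then $1/h\in k\,[\bp]$.
\item[(3)] If $\sigma$ is oblique and $h$ is multi-affine in $s_i$, $\tilde s_i$ and the two variables of the other plane, then $\Res_{\bp}(1/h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reflection sends the slope $\mu$ to $-\mu$, $\mu/(T\mu-1)$ or $T-\mu$, so it permutes the admissible lines. Its Jacobian determinant is $-1$. This gives the formula in (1) for a single plane. Since $\Res_Q$ commutes with all $k$-automorphisms of $k(s_1,s_2)$, assertion (1) follows.

For (2) and (3) we first consider one plane. Let $\alpha,\beta$ be affine coordinates over $k$, translated and rescaled so that they vanish at $P$ and have Jacobian determinant $1$. Let $g=c_0+c_1\alpha+c_2\beta+c_3\alpha\beta$ be nonzero, with $c_j\in E$, and suppose that $\res_{P,H}(1/g)\neq0$. Then $g$ vanishes on $H$. If $c_3=0$, then $g$ is an equation of $H$ and the residue is zero. Hence $c_3\neq0$, and $H$ is one of the two coordinate axes. If $H=\{\beta=0\}$, then $g=\beta(c_2+c_3\alpha)$, and the residue is nonzero only for $c_2=0$. The other axis is treated in the same way. Thus $g=c_3\alpha\beta$, and the residues of $1/g$ along $\beta=0$ and $\alpha=0$ are $1/c_3$ and $-1/c_3$, respectively.

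For the coordinates $(s,s')$, only the axis $\beta=0$ is admissible. So $\Res_P(1/g)=1/c_3$ if $g=c_3\alpha\beta$, and $\Res_P(1/g)=0$ otherwise. For the coordinates $(s_i,\tilde s_i)$ attached to an oblique reflection, the slopes of the axes are either $\infty$ and $1/T$, or $0$ and $T$. In the first case neither axis is admissible, and in the second case both are. Either way, $\Res_P(1/g)=0$.

We apply this to $h$ in the second plane. The resulting coefficient $c_3$ is multi-affine in the chosen coordinates of the first plane, so we can apply it once more. This proves (2) and (3).
\end{proof}

A \emph{two-stack machine} has a finite set of states, including an initial state $q_0$ and a final state $q_\infty$, and two stacks which hold words in an alphabet $\{1,\ldots,r\}$. The final state has no instruction. Every other state has either a single instruction, which pushes a given symbol on a given stack, or a list of instructions which pop pairwise distinct symbols from one and the same stack. Each instruction names the next state, and a symbol can be popped only when it is on top.

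Two stacks can simulate the tape of a Turing machine \cite[Section 7.8]{HU}. Thus, for every recursively enumerable set $S\subseteq\N$, there is a two-stack machine with the following property. Started in $q_0$, with the word $1^j2$ (read from the top) in the first stack and with the second stack empty, it reaches $q_\infty$ if and only if $j\in S$.

We code words by elements of $1+T\cO$. The empty word has code $1$, and pushing the symbol $c$ changes the code $p$ into $1+T^cp$. The code of $1^j2$ is
$$ \pi_j=1+T+\cdots+T^j+T^{j+2}. $$
We set
$$ f_j=\frac{1}{(s_1-\pi_j)(s_2-1)(s_3-1)(s_4-1)}. $$

\begin{thm}\label{machine}
Let $S\subseteq\N$ be recursively enumerable. There exist elementary families $\cE_1,\ldots,\cE_b$ in $k_0(s_1,\ldots,s_5)$ such that:
\begin{enumerate}
\item[(1)] If $j\in S$, then $f_j\in\sum_i\langle\cE_i\rangle$.
\item[(2)] If $j\notin S$, then $f_j\notin\sum_i\Sigma_k(\cE_i)$ for every field $k\supseteq k_0$.
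\end{enumerate}
\end{thm}

\begin{proof}
Take a machine for $S$ as above. We write each instruction as a triple $(q,M,q')$, where $q$ and $q'$ are the old and the new state. Here $M$ is the affine map of the plane which acts on the coordinate of the relevant stack by $p\mapsto1+T^cp$ if $c$ is pushed, and by $p\mapsto(p-1)/T^c$ if $c$ is popped.

Consider the directed graph whose vertices are the pairs $(q,P)$ with $q$ a state and $P\in\cP$. Each instruction $(q,M,q')$ gives an arrow $(q,P)\to(q',MP)$ whenever $MP\in\cP$. Popping $c$ gives an arrow only if $p-1$ has $T$-adic order exactly $c$. Hence at most one arrow leaves each vertex, and the arrows leaving the codes of configurations are exactly the steps of the machine. Set $\tau(q,P)=0$ if the path starting at $(q,P)$ reaches the state $q_\infty$, and $\tau(q,P)=1$ otherwise. No arrow leaves a vertex with state $q_\infty$, so $\tau$ has the same value at both ends of every arrow. For $P\notin\cP$ we put $\tau(q,P)=0$.

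Attach to each state $q$ two powers $e_q,e_q'$ of $s_5$, so that all these powers are distinct and $e_{q_0}=1$. Call a pair $(e,\sigma)$ \emph{allowed} if either $e$ is one of the $e_q$ and $\sigma$ is a reflection of the second plane, or $e$ is one of the $e_q'$ and $\sigma$ is a reflection of the first plane. Our elementary families are the following. In each of them $\bp$ ranges over $\cO^4$, and $\tilde p_i$ denotes the $i$-th coordinate of $\sigma\bp$.
\begin{enumerate}
\item[(a)] For each allowed pair $(e,\sigma)$, the functions
$$ e\big([\bp]-[\bp]\circ\sigma\big)=\frac{e\,(\tilde s_i-s_i)}{(\tilde s_i-p_i)\prod_{l=1}^4(s_l-p_l)}. $$
\item[(b)] For each allowed pair $(e,\sigma)$ with $\sigma$ oblique, the functions
$$ e\big([\bp]\circ\sigma+[\sigma\bp]\big)=\frac{e\,T}{(\tilde s_i-p_i)(s_i-\tilde p_i)\prod_{l\neq i,i'}(s_l-p_l)}. $$
\item[(c)] For each triple $(q,M,q')$ which is either an instruction or of the form $(q,\mathrm{id},q)$, the functions $(e_q-e'_{q'})[\bp]$ with $\bp=(P,Q)$ and $Q=MP$.
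\item[(d)] The functions $e_{q_\infty}[\bp]$.
\end{enumerate}
The equality in (b) follows from $(\tilde s_i-p_i)+(s_i-\tilde p_i)=T(s_{i'}-p_{i'})$. If $\sigma$ is not oblique, then $[\bp]\circ\sigma+[\sigma\bp]=0$.

To prove (1), we compute modulo $\sum_i\langle\cE_i\rangle$. By (a) and (b), we have $e[\bp]\equiv-e[\sigma\bp]$ for every allowed pair. By Lemma \ref{orbit}, for points of $(1+T\cO)^2$ the class of $e_q[P,Q]$ is independent of $Q$ up to sign, and the class of $e'_q[P,Q]$ is independent of $P$ up to sign. If a step of the machine leads from the code $(q,P)$ to the code $(q',Q)$, then, using (c) twice, we get
$$ e_q[P,P]\equiv\pm e_q[P,Q]\equiv\pm e'_{q'}[P,Q]\equiv\pm e'_{q'}[Q,Q]\equiv\pm e_{q'}[Q,Q]. $$
Moreover $f_j\equiv\pm e_{q_0}[P,P]$ for $P=(\pi_j,1)$. If $j\in S$, it follows that $f_j$ is congruent, up to sign, to a member of (d). Hence $f_j\equiv0$.

To prove (2), set $F=k(s_1,\ldots,s_4)$. The space $\bigoplus_q(Fe_q\oplus Fe_q')$ contains $f_j$ and all the spaces $\Sigma_k(\cE_i)$. We define a $k$-linear form $\Lambda$ on it by
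\begin{align*}
\Lambda(e_qf)&=\sum_{\bp=(P,Q)\in k^4}\tau(q,P)\,\chi(\bp)\Res_{\bp}(f),\\
\Lambda(e'_qf)&=\sum_{\bp=(P,Q)\in k^4}\tau(q,Q)\,\chi(\bp)\Res_{\bp}(f)
\end{align*}
for $f\in F$. If $j\notin S$, then $\Lambda(f_j)=\tau(q_0,(\pi_j,1))=1$ by Lemma \ref{residues}(2). It remains to show that $\Lambda$ vanishes on the reciprocal of every nonzero element of every space $U_k(\cE_i)$.

For a family of type (a), such a reciprocal has the form $eg$ with $g\in F$ and $g\circ\sigma=-g$. Then $g=f-f\circ\sigma$, where $f=s_ig/(s_i-\tilde s_i)$. Since $(e,\sigma)$ is allowed, the factor $\tau$ in the definition of $\Lambda(ef)$ does not change when $\bp$ is replaced by $\sigma\bp$, while $\chi$ changes sign. By Lemma \ref{residues}(1) we get $\Lambda(e(f\circ\sigma))=\Lambda(ef)$, and so $\Lambda(eg)=0$.

For a family of type (b), all the residues vanish by Lemma \ref{residues}(3).

For a family of type (c), the reciprocal has the form $(e_q-e'_{q'})/h$, where $h$ is a $k$-linear combination of polynomials $1/[\bp']$ with $\bp'$ on the graph of $M$. Suppose that $\bp=(P,Q)$ satisfies $\chi(\bp)\Res_{\bp}(1/h)\neq0$. By Lemma \ref{residues}(2), $h$ is a nonzero scalar multiple of $1/[\bp]$. Comparing the terms of degrees four and three, we see that $\bp$ is an affine combination of the points $\bp'$. Since $M$ is affine, $Q=MP$. Also $P,Q\in\cP$, because $\chi(\bp)\neq0$. Therefore $\tau(q,P)=\tau(q',Q)$, and the two contributions of $\bp$ to $\Lambda$ cancel.

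For the family (d), it suffices to note that $\tau(q_\infty,P)=0$ for every $P$.
\end{proof}

\section{The membership problem}

We can now combine the results of the previous sections.

\begin{thm}\label{main}
Let $K_0$ be a prime field and let $S\subseteq\N$ be recursively enumerable. There exist $f,g,h\in K_0[X_1,\ldots,X_{16}]$ such that the fractions
$$ \Phi_j=\frac{f}{g+X_1^jh}\qquad(j\in\N) $$
are well defined and have the following properties for every field $K\supseteq K_0$ and every $n\geq16$:
\begin{enumerate}
\item[(1)] $\Phi_j\in R(K[X_1,\ldots,X_n])$ if and only if $j\in S$.
\item[(2)] $\Phi_j^2\in R(K[X_1,\ldots,X_n])$ for every $j$.
\end{enumerate}
If $K_0=\Q$, the statement also holds with $15$ in place of $16$ and $3^j$ in place of $X_1^j$.
\end{thm}

\begin{proof}
Let $T=X_1$ be an indeterminate. Apply Proposition \ref{merge} to the families of Theorem \ref{machine}. We obtain a system $\cE$ in the $m=7$ variables $s_1,\ldots,s_5,\xi,\eta$ such that
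\begin{equation}\label{dichotomy}
\begin{aligned}
j\in S&\ \Longrightarrow\ f_j/\eta\in\langle\cE\rangle,\\
j\notin S&\ \Longrightarrow\ f_j/\eta\notin\Sigma_k(\cE)\ \text{ for every field } k\supseteq k_0.
\end{aligned}
\end{equation}
The set $\cF=\{f_j/\eta : j\in\N\}$ is an elementary family. Let $\Theta$ be given by Theorem \ref{transfer} for $\cE$ and $\cF$, and set $\Phi_j=\Theta f_j/\eta$. The ring $D_K$ is a polynomial ring in $m+9=16$ variables, so (1) and (2) for $n=16$ follow from (\ref{dichotomy}) and Theorem \ref{transfer}. For $n>16$ they follow from the inclusions
\begin{equation}\label{more}
D_{K_0}\subseteq K[X_1,\ldots,X_n]\subseteq D_{K'},\qquad K'=K(X_{17},\ldots,X_n).
\end{equation}

The function $(x_1-\pi_jx_0)\Phi_j$ does not depend on $j$, and
$$ (T-1)(x_1-\pi_jx_0)=(T-1)x_1+x_0-T^j(T^3-T^2+T)x_0. $$
Hence $\Phi_j$ has the required form. The last assertion is obtained in the same way with $T=3$.
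\end{proof}

\begin{cor}\label{undecidable}
Let $K$ be a field. Suppose that $n\geq16$, or that $n\geq15$ and $K$ has characteristic zero. No algorithm decides whether a rational function with coefficients in the prime field of $K$ belongs to $R(K[X_1,\ldots,X_n])$. This remains true if the input is known to be integral over this ring. In characteristic zero, it also remains true if the degrees of the numerator and the denominator are bounded by a suitable constant.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to a recursively enumerable set which is not computable.
\end{proof}

\begin{rem}
In any reciprocal complement, $1/f$ divides $1/g$ if and only if $f/g\in R(D)$. Thus divisibility between the standard generators of $R(K[X_1,\ldots,X_n])$ is already undecidable. Also, a polynomial ring is the semigroup algebra of $\N^n$. Hence the explicit descriptions of \cite[Section 4]{Gue} have no effective counterpart valid for all the semigroup algebras considered there.
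\end{rem}

Let $D=K[X_1,\ldots,X_n]$. The \emph{regular factroid} generated by a nonzero $g\in D$ is
$$ G(g)=\{f\in D : f/g\in R(D)\}; $$
see \cite{EE,EG2}. It is a $K$-vector space of polynomials of degree at most $\deg g$.

\begin{cor}\label{factroid}
If $K$ is a prime field and $n\geq16$, the function $g\mapsto\dim_KG(g)$ is not computable.
\end{cor}

\begin{proof}
We can list the elements of $G(g)$ by running through all finite sums $\alpha$ of reciprocals and keeping $g\alpha$ whenever it is a polynomial. If $\dim_KG(g)$ were computable, we would know when this list contains a basis. Linear algebra would then decide membership in $G(g)$, contrary to Corollary \ref{undecidable}.
\end{proof}

Following \cite{EGL}, we call \emph{length} of an element of $R(D)$ the least number of reciprocals needed to represent it. A bound on the length does not directly bound the degrees of the denominators, so the next result requires the count of terms in Theorem \ref{transfer}.

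\begin{cor}\label{length}
Let $S$ be recursively enumerable and not computable, and let $K$, $n$ and $\Phi_j$ be as in either version of Theorem \ref{main} and its proof. There is no computable function $\beta:\N\to\N$ such that $\Phi_j$ has length at most $\beta(j)$ in $R(K[X_1,\ldots,X_n])$ for every $j\in S$. In particular, in characteristic zero and for $n\geq15$, the length of a fraction is not bounded by any function of the degrees of its numerator and denominator.
\end{cor}

\begin{proof}
Suppose that such a function exists. By Theorem \ref{transfer}(3), (\ref{dichotomy}) and (\ref{more}), we have $j\in S$ if and only if, for some field $k\supseteq k_0$, the function $f_j/\eta$ is a sum of at most $\beta(j)$ reciprocals of elements of $U_k(\cE)$. Write these elements in a fixed basis of $U_{k_0}(\cE)$, with unknown coefficients, and clear denominators. The condition becomes a finite disjunction of finite sets of polynomial equations and inequations over $k_0$, which can be computed from $j$. Their solvability in some extension of $k_0$ is decidable, by the Nullstellensatz and elimination theory. Hence $S$ is computable, a contradiction.

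For the last assertion, note that the fractions $f/(g+3^jh)$ have bounded degree and that constant functions are computable.
\end{proof}

We conclude with two questions which our method leaves open.

\begin{question}
What is the least $n$ for which membership in $R(K[X_1,\ldots,X_n])$ is undecidable? Is membership in the integral closure of this ring decidable for every $n$?
\end{question}

\end{document}
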